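\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hy}{\mbox{-}}

\begin{document}
\title{\Large\bf The diameter of the Pachner graph of flag surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\em Any two $n$-vertex flag $2$-spheres other than the double cone are known to be joined by edge flips that preserve flagness. We show that $6n-30$ such flips suffice, and that $(2+\varepsilon)n$ can be necessary. We also extend the connectivity theorem to all closed surfaces. For Euler genus $g\geq1$ and $n\geq 40000g$, the Pachner graph of $n$-vertex flag triangulations is connected, and its diameter grows linearly in $n$. For orientable surfaces the condition on $n$ is best possible up to the constant factor.}

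\section{Introduction}

By a theorem of Wagner \cite{Wagner}, edge flips connect any two triangulated $2$-spheres with $n$ vertices. In the worst case, at least $7n/3-34$ flips \cite{Frati} and at most $5n-23$ flips \cite{Cardinal} are needed. {\em Flag} $2$-spheres, that is, $4$-connected planar triangulations, are an important intermediate stage in several upper bounds. Mori, Nakamoto and Ota \cite{MNO} join any two of them by $4n-20$ flips through Hamiltonian triangulations. Bose et al.\ \cite{Bose} take each of them, for $n\geq19$, to Wagner's canonical triangulation in $2n-15$ flips, which matches a lower bound of Komuro \cite{Komuro}. These sequences do not preserve flagness.

Let $\F_n$ be the graph of $n$-vertex flag $2$-spheres and the flips between them. The double cone $\Gamma_n$ over the $(n-2)$-gon is an isolated node of $\F_n$. Burton, Datta and Spreer \cite{BDS} proved that all other nodes are connected to one particular sphere $A_n$. In dual form, this statement also occurs in the proof of Andreev's theorem by Roeder, Hubbard and Dunbar \cite[Section 6]{RHD}. Both arguments repeatedly rearrange large parts of the triangulation, and we know of no earlier linear bound on distances in $\F_n$.

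On other closed surfaces, Negami \cite{Negami} showed that flips connect all $n$-vertex triangulations once $n$ is large, and King \cite{King} gave a threshold linear in the genus. There are versions of Negami's theorem for minimum degree at least four \cite{KNN} and for classes closed under vertex splitting \cite{BNN}. Flag triangulations do not form such a class, since a splitting may create a vertex of degree three. Lutz and Nevo \cite{LN} connect PL homeomorphic flag complexes through flag complexes, but their moves change the number of vertices.

\medskip

We strengthen the theorem of \cite{BDS} in two directions. First, every node of $\F_n\setminus\{\Gamma_n\}$ has distance at most $3n-15$ from $A_n$, so this graph has diameter at most $6n-30$ (Theorem~\ref{thm:sphere}). Second, for every closed surface $M$ of Euler genus $g\geq1$ and every $n\geq40000g$, the corresponding graph $\F_n(M)$ is connected, with no exceptional node, and has linear diameter (Theorem~\ref{thm:surface}). A threshold linear in $g$ is unavoidable: $\F_{2g+8}(M)$ is disconnected for orientable $M$ with $g\geq6$ (Theorem~\ref{thm:frozen}).

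In view of \cite{Bose}, one might expect $2n+O(1)$ flips to be enough to reach $A_n$. This is false. Preserving flagness can cost linearly many additional flips, and on every surface the diameter is at least $(2+\varepsilon)n$ for large $n$ (Theorem~\ref{thm:lower}). Thus the order of growth of the diameter is determined for all surfaces. We do not determine the leading constant, which is also unknown for unrestricted flips.

\section{Preliminaries}

\subsection{Flag triangulations}

Throughout, $M$ is a closed connected surface of Euler genus $g=2-\chi(M)=\dim H_1(M;\mathbb Z_2)$. Triangulations are simplicial complexes. One with $n$ vertices has $3(n+g-2)$ edges and $2(n+g-2)$ triangles. We write $v_1\hy\cdots\hy v_k$ for a path and $(v_1,\dots,v_k)$ for a cycle. If $abc$ and $abd$ are distinct triangles, then $c$ and $d$ are {\em opposite} across $ab$.

A complex is {\em flag} if every set of pairwise adjacent vertices spans a face. In a flag triangulation $T$, the link $\lk(v)$ of a vertex is an induced cycle of length at least four. In particular, opposite vertices are non-adjacent. We use three elementary facts.

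\begin{itemize}
\item[(F1)] If four neighbours of $v$ form a cycle, this cycle is $\lk(v)$. If a second vertex is adjacent to all neighbours of $v$, then $T$ is a double cone.
\item[(F2)] Let $m,m'$ be adjacent vertices of degree four, with $c,d$ opposite across $mm'$. The fourth neighbour of $m$ is again adjacent to $c$ and $d$. Continuing along $\lk(c)$ in this way, we reach a vertex of degree at least five, unless $T$ is a double cone.
\item[(F3)] Two flag complexes glued along a subcomplex that is induced in both form a flag complex. In particular, the star of a vertex of degree four may be replaced by any flag disc bounded by an induced $4$-cycle.
\end{itemize}

\subsection{Flips, subdivisions and contractions}

The flip $ab\mapsto cd$ replaces the triangles $abc,abd$ by $acd,bcd$. It turns a flag triangulation into a flag triangulation if and only if $a$ and $b$ are the only common neighbours of $c$ and $d$. We then call it {\em admissible}. This forces $\deg a,\deg b\geq5$. To check admissibility it suffices to list the {\em other neighbours} of $c$, meaning those distinct from $a$ and $b$, and to see that none is adjacent to $d$.

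The {\em Pachner graph} $\F_n(M)$ has as nodes the isomorphism classes of $n$-vertex flag triangulations of $M$, and as arcs the admissible flips. We put $\F_n=\F_n(S^2)$ and write $\dist$ for the distance in these graphs. Constants in $O(\cdot)$ are absolute, while those in $O_M(\cdot)$ may depend on $M$.

The stellar subdivision of $T$ at an edge $e$ is denoted by $T_e$. It is flag whenever $T$ is. An edge $uv$ is {\em contractible} if it lies on no induced $4$-cycle (compare \cite{LN}). In this case $T/uv$ is obtained by deleting $v$ and filling $\lk(v)$ with the diagonals from $u$.

\begin{lemma}\label{lem:contract}
Let $uv$ be a contractible edge of a flag triangulation $T$.
\begin{itemize}
\item[(i)] $T/uv$ is flag, and $\deg v-4$ admissible flips of edges at $v$ turn $T$ into an edge subdivision of $T/uv$ with new vertex $v$.
\item[(ii)] Let $z\neq v$ be non-adjacent to $v$ and, if $\deg u=4$, also to $u$. If no edge at $z$ is contractible in $T$, then the same holds in $T/uv$.
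\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\lk(v)=(u,x,v_1,\dots,v_k,y)$. By contractibility, all common neighbours of $u$ and $v_i$ lie in $\{v,x,y\}$. If $k\geq2$, the flip $vx\mapsto uv_1$ is therefore admissible. It does not change $T/uv$, and $uv$ stays contractible because $x$ is adjacent to none of $v_2,\dots,v_k$. If $k=1$, the only $3$-cycles of $T/uv$ through $uv_1$ are its two triangles. So $T/uv$ is flag, and $T$ is its subdivision at $uv_1$.

(ii) Let $(z,z_1,z',z_2)$ be an induced cycle of $T$. Then $z\neq u$ and $z_1,z_2\neq v$. If $z'=v$, then $u\neq z_1,z_2$ by contractibility, and we replace $z'$ by $u$. In either case we have a $4$-cycle of $T/uv$, and we show that it is induced. A chord $z_1z_2$ would be a new edge, say with $z_1=u$, and then $(z,u,v,z_2)$ would be induced in $T$. A chord at $z$ requires that $z'=v$ and that $z$ is adjacent to $u$. As the cycles $(z,u,v,z_i)$ are not induced, $u$ is then adjacent to $z_1$ and $z_2$. So $\deg u=4$ by (F1), which was excluded.
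\end{proof}

\section{The Pachner graph $\F_n$ of flag $2$-spheres}

Let $A_n$ be obtained from $\Gamma_{n-1}$ by subdividing an edge at one of the two apices. This is the target sphere of \cite{BDS}.

\begin{theorem}\label{thm:sphere}
Let $n\geq8$. Every $T\in\F_n\setminus\{\Gamma_n\}$ satisfies $\dist(T,A_n)\leq3n-15$. Hence $\F_n\setminus\{\Gamma_n\}$ has diameter at most $6n-30$.
\end{theorem}

As in the unrestricted setting \cite{Komuro,MNO,Bose}, we raise the degrees of two fixed vertices. To preserve flagness we keep their common neighbours on a single path.

\begin{definition}
A {\em frame of length $h\geq1$} in a flag $2$-sphere consists of two non-adjacent vertices $a,b$ with
\[
\lk(a)=(c_1,\dots,c_h,p_0,\dots,p_r),\qquad \lk(b)=(c_1,\dots,c_h,q_0,\dots,q_s),\qquad r,s\geq0,
\]
such that no $p_i$ equals a $q_j$, and $c_hp_0q_0$ and $c_1p_rq_s$ are triangles.
\end{definition}

If $r=s=0$, these two triangles and the stars of $a$ and $b$ fill the sphere. It is then $A_n$, with $h=n-4$ and $\deg a=\deg b=n-3$. Otherwise the remaining triangles form a disc $D$ with boundary $(p_0,\dots,p_r,q_s,\dots,q_0)$, and every edge between two vertices of $D$ lies in $D$.

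Lemma~\ref{lem:start} creates a frame, and Lemma~\ref{lem:extend} lengthens it while wasting at most one flip.

\begin{lemma}\label{lem:start}
For $n\geq8$, every $T\in\F_n\setminus\{\Gamma_n\}$ is within distance four of a sphere with a frame.
\end{lemma}

\begin{proof}
Suppose that $T$ has no vertex of degree four. By Euler's formula, some vertex $v$ has a link $(u_1,\dots,u_5)$. If neither $vu_2\mapsto u_1u_3$ nor $vu_3\mapsto u_2u_4$ is admissible, there are paths $u_1\hy x\hy u_3$ and $u_2\hy x'\hy u_4$ with $x,x'$ outside the star of $v$. Planarity gives $x=x'$, so $\deg u_2=4$ by (F1), a contradiction. Thus one admissible flip creates a vertex of degree four. The result is not $\Gamma_n$, which has no admissible flip. It remains to treat spheres with a vertex of degree four, using at most three flips.

\medskip\noindent{\bf Case 1:} Two vertices of degree four are adjacent. By (F2) we can choose such vertices $m,m'$ with $\lk(m)=(a,b,m',c)$, $\lk(m')=(m,b,m'',c)$ and $\deg a\geq5$. The vertex $m''$ is distinct from $a$. It is not adjacent to $a$ either, since otherwise $T=\Gamma_6$ by (F1). Let $c\hy m\hy b\hy p\hy p'$ be a path in $\lk(a)$, and perform
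\[
ab\mapsto mp,\qquad mc\mapsto m'a,\qquad ap\mapsto mp'.
\]
The other neighbours to be checked are $\{c,m'\}$, $\{b,m''\}$ and $\{b,m'\}$ respectively, and all three flips are admissible. Afterwards $m$ and $m'$ are the only common neighbours of $a$ and $b$, and $mp'p$ and $m'cm''$ are triangles. This is a frame of length two.

\medskip\noindent{\bf Case 2:} Otherwise, take a vertex $m$ with $\lk(m)=(a,c,b,d)$. All four neighbours have degree at least five. If each of the pairs $\{a,b\}$ and $\{c,d\}$ had a common neighbour outside the star of $m$, these would coincide by planarity, giving $T=\Gamma_6$. So we may assume that $c,m,d$ are the only common neighbours of $a$ and $b$. Write
\[
\lk(a)=(d,m,c,p,\dots,p'),\qquad \lk(b)=(d,m,c,q,\dots,q'),
\]
where $p\neq p'$ and $q\neq q'$. By planarity, $pq'$ and $p'q$ are not both edges. Exchanging $c$ and $d$ if necessary, assume that $p'q$ is not. Then $ad\mapsto mp'$ and $bc\mapsto mq$ are admissible, the other neighbours of $m$ being $\{b,c\}$ and $\{a,d,p'\}$. They produce a frame of length one with $c_1=m$.
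\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:extend}
A frame $a,b$ of length $h$ with $r+s\geq1$ can be turned into a frame $a,b$ of length $h+1$ by admissible flips. At most one of these flips leaves $\deg a+\deg b$ unchanged, and each of the others increases it by one.
\end{lemma}

\begin{proof}
Put $p=p_0$ and $q=q_0$. A {\em $p$-path} is a path from $p$ to one of $q_1,\dots,q_s$ which either is an edge, or has length two with its middle vertex in the interior of $D$. Define {\em $q$-paths}, from $q$ to one of $p_1,\dots,p_r$, in the same way. If $r\geq1$, write
\[
\lk(p)=(a,c_h,w_0,\dots,w_k),\qquad w_0=q,\quad w_k=p_1.
\]

\noindent{\bf Case 1:} One of the two kinds of path does not occur. By symmetry, assume that there is no $p$-path. Then $r\geq1$, since otherwise the edge $pq_s$ would be one. The vertices $w_1,\dots,w_{k-1}$ are interior to $D$, because $\lk(a)$ is induced and there is no $p$-path. Perform
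\[
c_hq\mapsto bp,\qquad\text{and then}\qquad pw_{i-1}\mapsto bw_i\quad\text{for } i=1,\dots,k-1.
\]
None of $p,w_1,\dots,w_{k-1}$ is adjacent to any of $q_1,\dots,q_s$. Also $w_i$ is adjacent to none of $w_0,\dots,w_{i-2}$, since the original link of $p$ is induced. So all these flips are admissible. Afterwards
\[
\lk(b)=(c_1,\dots,c_h,p,w_{k-1},\dots,w_0,q_1,\dots,q_s),
\]
and $pp_1w_{k-1}$ is a triangle. This is a frame with $c_{h+1}=p$, and every flip has increased $\deg b$.

\medskip\noindent{\bf Case 2:} Both kinds of path occur. We reduce to Case 1 by a single flip. The four ends of a $p$-path and a $q$-path are distinct and alternate on $\partial D$. So the two paths have a common middle vertex $t$. By flagness, $pqt$ is the triangle of $D$ on the edge $pq$. Hence every $p$-path and every $q$-path passes through this one vertex $t=w_1$. Let $i\geq1$ be maximal such that $t$ is adjacent to $p_i$.

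If $i=1$, then $pp_1t$ is a triangle and $pp_1\mapsto at$ is admissible. This flip increases $\deg a$. In the new disc, the only neighbours of $p$ are $q$ and the boundary vertex $t$, so there is no $p$-path.

If $i\geq2$, the path $p\hy t\hy p_i$ cuts off from $D$ a disc $D_1$ containing $p_1$. The vertices $w_2,\dots,w_k$ lie in $D_1$ but not on this path, so all their neighbours lie in $D_1\cup\{a\}$. The only neighbours of $q$ in this set are $p$ and $t$, because an edge $qp_i$ would be a $q$-path avoiding $t$. Hence $pt\mapsto qw_2$ is admissible. This flip preserves the frame and leaves no $p$-path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Create a frame by Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:extend} until $A_n$ is reached. The length grows from at least $1$ to $n-4$, so there are at most $n-5$ applications. The sum $\deg a+\deg b$ grows from at least $8$ to $2n-6$. The total number of flips is at most $4+(n-5)+(2n-14)=3n-15$.
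\end{proof}

\section{The Pachner graph $\F_n(M)$ of flag surfaces}

In this section $M$ is not the sphere, so $g\geq1$ and double cones do not occur.

\begin{theorem}\label{thm:surface}
There is an absolute constant $C$ such that, for $n\geq40000g$, the graph $\F_n(M)$ is connected and has diameter at most $Cn+O_M(1)$.
\end{theorem}

We use the following result. Put $N_0=6020g$.

\begin{theorem}[King {\cite[Theorem 1]{King}}]\label{thm:king}
Any two triangulations of $M$ with the same number $N\geq9450-6020\chi(M)$ of vertices are related, up to isotopy, by flips through simplicial triangulations. In particular, this holds for $N=N_0$.
\end{theorem}

The general scheme, in which a contraction is traded for a movable vertex of small degree, is Negami's \cite{Negami}; see also \cite{KNN}. Moving these vertices one at a time would be too expensive. We collect them in a disc called a store, which can be moved at a cost independent of its size (Lemma~\ref{lem:store}). A fixed proportion of all vertices can be contracted (Lemma~\ref{lem:many}), so one tour of the surface shrinks the triangulation outside the store by a constant factor (Lemma~\ref{lem:sweep}). The first four stored vertices are supplied by the next lemma.

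\begin{lemma}\label{lem:token}
Let $K,K'\in\F_N(M)$ with $N\geq g$, and let $e,e'$ be edges of $K,K'$ respectively. Then $\dist(K_e,K'_{e'})\leq5\dist(K,K')+O(N)$.
\end{lemma}

\begin{proof}
Let $y\hy v\hy x\hy z$ be a path in the link of a vertex $u$ of $K$, and let $w$ be the new vertex of $K_{uv}$. If $\deg u\geq5$, then $z$ is adjacent to neither $v$ nor $y$. The admissible flips $ux\mapsto wz$ and $wy\mapsto uv$ then turn $K_{uv}$ into $K_{ux}$. If $\deg u=4$, then $K_{uv}\cong K_{uz}$.

These two kinds of step connect all edges of $K$. To see this, call an edge {\em thin} if both ends have degree four. By (F1) and (F2), every triangle has a vertex of degree at least five, and steps of the first kind connect its non-thin edges. If two triangles $uvx,uvy$ share a thin edge $uv$, a step of the second kind connects $ux$ to $uy$. So all non-thin edges are connected. By (F2), steps of the second kind lead from any thin edge to a non-thin one. As there are $O(N)$ edges, this proves the lemma for $K=K'$.

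In general, follow a shortest flip sequence from $K$ to $K'$. Before a flip $ab\mapsto cd$, at most two steps around $a$ or $b$ move the subdivided edge off the triangles $abc$ and $abd$. The same flip can then be performed in the subdivision.
\end{proof}

\begin{definition}
For $k\geq2$, the {\em store} $R_k(u,v)$ is the disc with boundary $(u,x,v,y)$, interior vertices $a,b,r_1,\dots,r_k$, and triangles
\[
uax,\quad uay,\quad vbx,\quad vby,\qquad ar_ir_{i+1},\quad br_ir_{i+1}\quad(0\leq i\leq k),
\]
where $r_0=x$ and $r_{k+1}=y$. If $e=uv$ is an edge of a flag triangulation $K$, then $K[e,k]$ is obtained by replacing its two triangles $uvx,uvy$ by $R_k(u,v)$.
\end{definition}

The triangulation $K[e,k]$ arises from $K$ by $k+2$ edge subdivisions: three on $e$, followed by $k-1$ on the edge from the middle new vertex to $x$. Hence it is flag. Part (i) below is a variant of the Transport Lemma of \cite{BDS}.

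\begin{lemma}[Store Lemma]\label{lem:store}
Let $K$ be flag, let $e=uv$ be an edge of $K$, and let $k\geq2$.
\begin{itemize}
\item[(i)] If $w$ is the new vertex of $K_e$, then $\dist(K_e[uw,k],K[e,k+1])\leq4$.
\item[(ii)] If $e$ and $e'$ lie in a common triangle, then $\dist(K[e,k],K[e',k])\leq12$.
\item[(iii)] If an admissible flip turns $K$ into $K'$ and neither of its two triangles contains $e$, then the same flip turns $K[e,k]$ into $K'[e,k]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (iii) is immediate. For the rest we use the three sequences below, read from top to bottom, with $l=k+1$. Next to each flip are the other neighbours of the first vertex of the new edge.
\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{\text{absorb}}&\multicolumn{2}{c|}{\text{turn}}&\multicolumn{2}{c}{\text{rotate}}\\ \hline
bx\mapsto r_1w& a,r_2 & ay\mapsto r_lu& b,r_{l-1} & ux\mapsto az& y,r_1,\dots,r_k\\
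wy\mapsto bv& r_1,\dots,r_k & bx\mapsto r_1v& a,r_2 & ax\mapsto r_1z& b,r_2\\
r_1x\mapsto wa& b,v & r_1x\mapsto av& u,r_2,\dots,r_l & r_1x\mapsto bz& v,y,r_2,\dots,r_k\\
wv\mapsto bx& y,r_1,\dots,r_k & r_ly\mapsto bu& v,r_1,\dots,r_{l-1} & by\mapsto r_kv& a,r_{k-1}\\
&&&& r_ky\mapsto av& u,z,r_1,\dots,r_{k-1}\\
&&&& ay\mapsto uv&
\end{array}
\]

Let $w$ be a vertex with link $(u,x,v,y)$ in a flag triangulation $L$. Let $L^{uv}$ and $L^{xy}$ be obtained by replacing its star by $R_l(u,v)$ and by $R_l(x,y)$. The first sequence turns $L[uw,k]$ into $L^{uv}$, with $w$ inserted between $x$ and $r_1$. The second turns $L^{uv}$ into $L^{xy}$. Since $uv$ and $xy$ are non-edges, the table shows that all eight flips are admissible. Taking $L=K_e$ proves (i).

For (ii), suppose first that the common vertex of the two edges has degree four. Take $L=K$ and rename the edges $uw$ and $xw$. Twelve flips lead from $L[uw,k]$ through $L^{uv}$ and $L^{xy}$ to $L[xw,k]$.

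Otherwise, let $e'=ux$ with $\deg u\geq5$, and let $y\hy v\hy x\hy z$ be a path in the link of $u$ in $K$. Then $z$ is adjacent to neither $v$ nor $y$, so the first five flips of the third sequence are admissible. The sixth produces $K[ux,k]$, which is flag.
\end{proof}

Call a vertex {\em removable} if it has degree at most ten and lies on a contractible edge. To count such vertices we use pairs of $4$-cycles that cross in a single vertex. These pairs appear, for minimal flag triangulations, in \cite[Lemma 4.7]{AOS}, and related bounds on the size of $k$-irreducible triangulations are given in \cite{DFM}. The random ordering below is borrowed from the permutation proof of the set-pair inequality of Bollob\'as \cite{Bollobas}.

\begin{lemma}\label{lem:many}
If $K\in\F_N(M)$ and $N\geq N_0$, then $K$ has at least $N/10$ removable vertices.
\end{lemma}

\begin{proof}
A {\em bridge} at $v$ is a path $u\hy x\hy u'$ such that $(v,u,x,u')$ is an induced cycle. Call $v$ {\em crossed} if it has two bridges with different middle vertices whose four ends are distinct and alternate on $\lk(v)$. The two resulting $4$-cycles meet only in $v$, and they cross there.

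\medskip\noindent{\bf Claim 1:} At most $70g$ vertices are crossed.

\smallskip
Fix such a pair of cycles for each crossed vertex, and order $V(K)$ uniformly at random. Call a crossed vertex $v$ {\em good} if it is the last vertex of one of its cycles, say $\alpha_v$, and the first vertex of the other, say $\beta_v$. This has probability $2\cdot3!\cdot3!/7!=1/70$. If $v<w$ are good, then $\alpha_v$ and $\beta_w$ are disjoint. So the matrix of mod $2$ intersection numbers $\alpha_v\cdot\beta_w$, indexed by the good vertices, is triangular with ones on the diagonal. Its rank is at most $\dim H_1(M;\mathbb Z_2)=g$. Hence there are at most $g$ good vertices, and taking expectations proves the claim.

\medskip\noindent{\bf Claim 2:} If $v$ is not crossed and lies on no contractible edge, then $\deg v\neq4$, and $v$ has a neighbour of degree four.

\smallskip
Every neighbour of $v$ is an end of a bridge. If $\deg v=4$, the bridges on the two diagonals of $\lk(v)$ have the same middle vertex, contrary to (F1). Next, choose a shortest path $u_0\hy\cdots\hy u_j$ in $\lk(v)$ whose ends are joined by a bridge $u_0\hy x\hy u_j$. By minimality, a bridge starting at $u_1$ ends outside this path. As $v$ is not crossed, its middle vertex is $x$. If $j\geq3$, the bridge $u_1\hy x\hy u_j$ contradicts minimality. So $j=2$, and $\lk(u_1)=(v,u_0,x,u_2)$ by (F1). This proves the claim.

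\medskip
All degrees are at least four, and their sum is $6(N+g-2)\leq7N$. So at least $4N/7$ vertices have degree at most ten. Let $Y$ be the set of vertices that are removable or crossed. By Claim 2, every vertex of degree at most ten lies in $Y$ or is adjacent to a vertex of degree four in $Y$. Thus $5|Y|\geq4N/7$. By Claim 1, at least $4N/35-70g\geq N/10$ vertices are removable.
\end{proof}

\begin{lemma}[Sweep Lemma]\label{lem:sweep}
Let $K\in\F_N(M)$ with $N\geq N_0$, and let $k\geq2$. Then $K[e,k]$ is within distance $O(N)$ of some $K'[e',k']$, where $K'\in\F_{N'}(M)$ and either $N'<N_0$ or $N'\leq\frac{110}{111}N$.
\end{lemma}

\begin{proof}
Suppose that the store sits on an edge in the star of a removable vertex $v$, and that $uv$ is contractible. By Lemma~\ref{lem:store}(ii) and (iii), we can perform the at most six flips of Lemma~\ref{lem:contract}(i), moving the store aside when necessary. We then absorb $v$ by Lemma~\ref{lem:store}(i). So $O(1)$ flips contract $uv$ in the underlying triangulation and leave the store in the retriangulated star.

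Choose a walk of length $O(N)$ in the dual graph of $K$ that starts at a triangle containing $e$ and visits all triangles. Move the store along this walk. Initially no vertex is marked. Whenever the current triangle has an unmarked vertex $v$ that is currently removable, contract an edge $uv$ as above. Mark the neighbours of $v$ and, if $u$ had degree four, those of $u$. This marks at most eleven surviving vertices.

An unmarked vertex has its original star. Hence every triangle of $K$ is either still present or lies in exactly one retriangulated star, which now has at most eight triangles. The store can therefore follow each step of the walk with $O(1)$ flips, and the total cost is $O(N)$.

Let $K'$ be the final underlying triangulation. An unmarked vertex of $K'$ was not removable when visited, and by Lemma~\ref{lem:contract}(ii) it is still not removable. If $N'\geq N_0$, Lemma~\ref{lem:many} gives $N'/10\leq11(N-N')$, as required.
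\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Let $T\in\F_n(M)$. By Lemma~\ref{lem:many}, four successive contractions at removable vertices give $T=T^0,T^1,\dots,T^4$. Choose $S^4=T^4,S^3,\dots,S^0=T^4[e,2]$ so that $S^j$ is an edge subdivision of $S^{j+1}$. Lemmas~\ref{lem:contract}(i) and \ref{lem:token} give
\[
\dist(T^j,S^j)\leq5\dist(T^{j+1},S^{j+1})+O(n).
\]
Hence $\dist(T,T^4[e,2])=O(n)$. Now apply Lemma~\ref{lem:sweep} repeatedly. The costs are bounded by a geometric series, so $T$ is within distance $O(n)$ of some $K[e,k]$ in which $K$ has fewer than $N_0$ vertices.

\medskip\noindent{\bf Claim:} Any two flag triangulations $K,K'$ of $M$ with fewer than $N_0$ vertices are related by admissible flips, edge subdivisions and their inverses, through flag triangulations with at most $6N_0+5g$ vertices.

\smallskip
Subdivide edges until both have $N_0$ vertices. As in \cite{King}, we pass to the barycentric subdivisions $\sd K$ and $\sd K'$, which have $6N_0+5g-10$ vertices. They can be reached by edge subdivisions: subdivide the original edges one at a time, and whenever this creates the first median of an original triangle, subdivide that median at once.

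By Theorem~\ref{thm:king}, it remains to relate $\sd L$ and $\sd L'$ when the simplicial triangulations $L,L'$ differ by a flip. Both subdivisions are flag. In $\sd L$, the two triangles of the flip form a disc bounded by an induced $8$-cycle. Its interior vertices are an edge midpoint $m$ and two barycentres $f,f'$. The edge $fm$ is contractible, and after its contraction so is $ff'$. The two contractions replace the disc by the cone over its boundary. The same triangulation is obtained from $\sd L'$, so Lemma~\ref{lem:contract}(i) proves the claim.

\medskip
Since $n\geq6N_0+5g+4$, each triangulation in the claim can be completed to $n$ vertices by a store with $k\geq2$. By Lemma~\ref{lem:store}, each of the moves can then be carried out in $\F_n(M)$ with $O_M(1)$ flips, as can any change in the position of the store. There are only finitely many pairs $K,K'$. So any two of the triangulations $K[e,k]$ obtained above have distance $O_M(1)$.
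\end{proof}

The constant $40000$ has not been optimised, but the order of the threshold cannot be lowered. Our examples are connected sums of the $12$-vertex flag torus. Such sums were used by Bibby et al.\ \cite{Bibby} to construct small flag surfaces.

\begin{theorem}\label{thm:frozen}
If $M$ is orientable with $g\geq6$, then $\F_{2g+8}(M)$ has an isolated node and is disconnected.
\end{theorem}

\begin{proof}
Triangulate the plane with vertex set $\mathbb Z^2$ and edge vectors $\pm(1,0),\pm(0,1),\pm(1,-1)$. Let $H$ be the quotient by the lattice generated by $(2,2)$ and $(4,-2)$. It is a torus with $12$ vertices of degree six. It is flag, because non-zero lattice vectors have graph length at least four.

Opposite vertices differ by $\pm(1,1)$, $\pm(2,-1)$ or $\pm(1,-2)$, and each of these vectors is congruent to its negative. Consequently, two opposite vertices of $H$ have four common neighbours, which form two disjoint edges. The vertices $v=(0,0)$ and $v'=(2,0)$ are neither adjacent nor opposite. They have exactly three common neighbours, namely $(1,0)$, $(0,-1)$ and $(-1,1)$.

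Let $h=g/2$ and take copies $H_1,\dots,H_h$ of $H$. For odd $i<h$, delete $v$ from $H_i$ and $H_{i+1}$ and identify its two links by the identity. For even $i<h$, do the same with $v'$. By (F3), the result is a flag triangulation $X$ of $M$ with $12h-8(h-1)=2g+8$ vertices.

We show that $X$ has no admissible flip. The links of $v$ and $v'$ share no edge. So across an edge of an identified link lie two copies of one vertex of $H$, and this vertex is opposite to the deleted one. The two copies have four common neighbours on the link. Any other edge $ab$ has both its triangles $abc,abd$ in one copy of $H$. There $c$ and $d$ have two further common neighbours. These are adjacent to each other, so at most one of them has been deleted.

Finally, repeat the construction with $(1,1)$ in place of $v'$, to obtain $X'\in\F_{2g+8}(M)$. A vertex lying in $j$ copies of $H$ has degree $2j+4$. Since $h\geq3$, there are exactly three vertices of degree $2h+4$ in $X$, and exactly four in $X'$. Hence $X\not\cong X'$.
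\end{proof}

\section{A lower bound for the diameter}

We now allow $M$ to be the sphere again.

\begin{theorem}\label{thm:lower}
There is an absolute constant $\varepsilon>0$ with the following property. For every $M$ and all sufficiently large $n$, there are $T,T'\in\F_n(M)$, neither of them a double cone, with $\dist(T,T')\geq(2+\varepsilon)n$. For $M=S^2$ one can take $T'=A_n$.
\end{theorem}

Let $T'$ be $A_n$ if $M=S^2$, and $K[e,k]$ for a fixed $K$ otherwise. In both cases $T'$ has two non-adjacent vertices $a,b$ that are adjacent to all but $O_M(1)$ vertices. If $T$ has bounded degrees, then $2n-O_M(1)$ flips are needed just to create the edges at $a$ and $b$. This is Komuro's argument \cite{Komuro}. We construct a configuration of bounded size that forces a further flip nearby.

\begin{definition}
A {\em petal} is the disc with boundary $(y,z_0,w,z_4)$, interior vertices $z_1,z_2,z_3,x,t,f$, and triangles
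\begin{gather*}
yz_0z_1,\quad yz_1z_2,\quad yz_2z_3,\quad yz_3z_4,\quad xz_0z_1,\quad xz_1z_2,\quad xtz_2,\\
tz_2z_3,\quad tz_3z_4,\quad fz_0x,\quad fxt,\quad wz_0f,\quad wft,\quad wtz_4.
\end{gather*}
A {\em bundle} with {\em poles} $y_1,y_2$ consists of $80$ petals filling the cycles $(y_1,v_{i-1},y_2,v_i)$, $1\leq i\leq80$. A petal can be placed in four ways with $\{y,w\}=\{y_1,y_2\}$, and we use these four placements periodically.

To insert an {\em obstacle} at a triangle, treat its three edges in turn. Subdivide the edge, and replace the star of the new vertex by a bundle whose poles are the ends of the edge.
\end{definition}

Petals and bundles are flag discs with induced boundary, so inserting an obstacle preserves flagness by (F3). A later bundle alters at most an end petal of an earlier one. Thus the $78$ inner petals of each bundle are intact. The {\em zone} of an obstacle consists of the vertices of its three bundles and all their neighbours.

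To construct $T$, fix a flag triangulation of $M$ with a vertex of degree four. Replace its star by a disc made of many concentric $4$-cycles, where consecutive cycles are joined by an antiprism band and the innermost one is coned off. Insert an obstacle in every tenth band. Subdivide $O(1)$ edges away from the obstacles to reach exactly $n$ vertices. Then $T$ has maximum degree $O_M(1)$. For large $n$ it has at least $\delta n$ obstacles with disjoint zones, where $\delta>0$ is absolute.

Consider a sequence of admissible flips from $T$ to a copy of $T'$ on the same vertex set. A flip is {\em useful} if it creates an edge at $a$ or $b$ that is never removed afterwards, and {\em wasted} otherwise. A vertex other than $a,b$ is {\em clean} if it is adjacent to neither of them in $T$, is adjacent to both in $T'$, and is not one of the four vertices of any wasted flip.

\begin{lemma}\label{lem:obstacle}
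Every zone contains a vertex that is not clean.
\end{lemma}

\begin{proof}
Suppose that some zone is entirely clean. The only edges ever created at a clean vertex $v$ are $va$ and $vb$. They appear at times $\tau_a(v)$ and $\tau_b(v)$ and are never removed. Let $V_a$ be the set of vertices of the three bundles with $\tau_a(v)<\tau_b(v)$, and let $V_b$ be the set of the remaining vertices of these bundles.

Let $uu'v$ be a triangle of $T$ with clean vertices. All three are adjacent to $a$ in $T'$, so one of its edges is flipped at some time. Let $uu'$ be the first. The new edge is $vh$ with $h\in\{a,b\}$, and
\begin{equation}\label{eq:time}
\tau_h(u),\ \tau_h(u')<\tau_h(v).
\end{equation}
We call $h$ the {\em colour}, $uu'$ the {\em base} and $v$ the {\em tip} of the triangle. A vertex is the tip of at most one triangle of each colour. The flip leaves triangles $huv$ and $hu'v$, which persist until $uv$ and $u'v$ respectively are flipped. It follows that the triangle of $T$ on the other side of a base, if its vertices are clean, was destroyed earlier, has the same colour, and has a different base.

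\medskip\noindent{\bf Claim:} If $v\in V_h$, then exactly two neighbours $u$ of $v$ in $T$ satisfy $\tau_h(u)<\tau_h(v)$. Together with $v$ they form a triangle of colour $h$.

\smallskip
The first flip involving $v$ destroys a triangle of $T$ at $v$. By \eqref{eq:time}, $v$ is its tip, so this flip creates $vh$. All original edges at $v$ are present at that time. The claim now follows from the admissibility of the flip.

\medskip
We draw two consequences.
\begin{itemize}
\item[(A)] If two vertices of $V_a$ are adjacent in $T$, their edge lies in a triangle of colour $a$. To see this, apply the claim to the one with larger $\tau_a$.
\item[(B)] Suppose that all vertices of a vertex star of $T$ lie in the bundles. Then the one with largest $\tau_h$ is not in $V_h$, since it has at least three neighbours in the star.
\end{itemize}

Consider the triangles of $T$ around a pole. At most two have the pole as their tip. From any other, repeatedly crossing the base leads around the pole, backwards in time, to one of these two. So the other triangles form at most four {\em runs}. A run is a sequence of consecutive triangles of one colour, each of which has as its base the edge shared with its predecessor. In particular, the triangles around a pole are divided into at most six intervals.

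Two of the three poles lie in the same class, say $V_a$. Divide the inner petals of their bundle into $13$ blocks of six consecutive petals. At most twelve blocks are cut by the intervals at these two poles. So in some block, the triangles at each pole belong to a single run. A vertex shared by two petals of this block, other than a pole, is the tip of a triangle in each of the two runs. Hence the runs have different colours. Let $y$ be the pole whose run has colour $b$, and $w$ the pole whose run has colour $a$. Among the middle four petals of the block, choose the one whose labels agree with this and in which the run at $w$ proceeds from $z_0$ to $z_4$.

Both triangles on each edge $yz_i$ have colour $b$, and $y\in V_a$. By (A), we get $z_0,\dots,z_4\in V_b$. Apply (B) with $h=b$ to the star of $z_1$, whose vertices are $y,z_0,z_1,z_2,x$. The vertex with largest $\tau_b$ lies in $V_a$. It is not $y$, since $\tau_b(y)<\tau_b(z_1)$ by \eqref{eq:time}. Hence $x\in V_a$. The star of $z_3$ gives $t\in V_a$ in the same way.

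In the run at $w$, the triangle $wz_0f$ has tip $f$ and the triangle $wft$ has tip $t$. By \eqref{eq:time},
\[
\tau_a(w),\ \tau_a(z_0)<\tau_a(f)<\tau_a(t).
\]
So in the star of $f$, whose vertices are $f,w,z_0,x,t$, the largest value of $\tau_a$ is attained at $x$ or $t$. Both lie in $V_a$, contradicting (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are at least $2n-O_M(1)$ useful flips. If $W$ flips are wasted, then at most $4W+O_M(1)$ vertices are not clean. Lemma~\ref{lem:obstacle} gives $4W+O_M(1)\geq\delta n$, and the theorem follows with $\varepsilon=\delta/5$.
\end{proof}

\end{document}
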